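\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\title{\Large Sharp $C^1$ and $C^{1,\beta}$ linearization of hyperbolic\\ diffeomorphisms in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{lm}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{re}{Remark}
\allowdisplaybreaks

\begin{document}
\maketitle

\begin{abstract}
For hyperbolic diffeomorphisms of the plane it is known exactly how much smoothness $C^1$ linearization requires and how regular the conjugacy can be made. In this paper we answer both questions for an arbitrary hyperbolic linear part on $\mathbb{R}^d$. We prove that all diffeomorphisms whose derivative has modulus of continuity $\omega$ are $C^1$ linearizable if and only if $\int_0^1\omega(t)t^{-1-\alpha_*}\log^{\kappa_*}(e/t)\,dt<\infty$, where $\alpha_*$ and $\kappa_*$ are read from the Jordan form. For $C^{1,\alpha}$ diffeomorphisms with $\alpha>\alpha_*$ we show that the supremum of the exponents $\beta$ for which $C^{1,\beta}$ linearization always exists is $\min\{\alpha,\beta_*\}$, with an explicit $\beta_*$. If $\beta_*<\alpha$ and the linear part is diagonalizable over $\mathbb{C}$, the supremum is attained.
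\end{abstract}

\parskip 6pt

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $F$ be a $C^1$ diffeomorphism defined near the origin $O$ of $\mathbb{R}^d$, with $F(O)=O$. Assume that its linear part $\Lambda:=DF(O)$ is {\it hyperbolic}, i.e., has no eigenvalue of modulus one. A {\it $C^1$ linearization} of $F$ is a local $C^1$ diffeomorphism $\Phi$ which fixes $O$ and satisfies
\begin{equation}
\Phi\circ F=\Lambda\circ\Phi .
\label{conj}
\end{equation}
Since $D\Phi(O)$ commutes with $\Lambda$, we always normalize $D\Phi(O)={\rm id}$. By a {\it modulus} we mean a continuous, increasing, concave function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. We say that $F$ is $C^{1,\omega}$ if $\|DF(x)-DF(y)\|\le M\omega(\|x-y\|)$ near $O$ for some $M$, and write $C^{1,\alpha}$ when $\omega(t)=t^\alpha$, $0<\alpha\le1$.

The planar case is well understood. After Stowe's work \cite{Stowe} on mappings with two or more derivatives, Zhang and Zhang \cite{ZZ11,ZZ14} treated $C^{1,\alpha}$ mappings. For eigenvalues $0<|\lambda_1|<|\lambda_2|<1$ they proved that $C^1$ linearization always exists exactly when $\alpha>\alpha_0:=1-\log|\lambda_2|/\log|\lambda_1|$. For both contractions and saddles they found the best $\beta$ for $C^{1,\beta}$ linearization. Recently Tong and Li \cite{TL} gave the necessary and sufficient condition on a general modulus for each planar Jordan form, together with the optimal modulus of $D\Phi$. Their condition is the Dini condition, weighted by a power for an anisotropic node and by a squared logarithm for a Jordan block. They ask how the logarithmic weight depends on the Jordan blocks in higher dimensions.

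Less is known for $d\ge3$. Hartman \cite{Hart} linearized $C^{1,1}$ contractions in the class $C^{1,\beta}$ for some $\beta>0$; see \cite{Abb,ElB} for extensions and \cite{KL} for resonant analytic contractions. Belitskii's theorem \cite{Bel73,Bel78} gives $C^1$ linearization of $C^{1,1}$ saddles if $|\lambda_i\lambda_j|\ne|\lambda_k|$ whenever $|\lambda_i|<1<|\lambda_j|$. Zhang, Lu and Zhang \cite{ZLZ} revisited it by means of invariant foliations and obtained a $C^{1,\beta}$ version for systems with at least two derivatives. Rodrigues and Sol\`a-Morales \cite{RS}, Zhang, Zhang and Jarczyk \cite{ZZJ} and Newhouse \cite{New} treated saddles in Banach spaces under gap and band conditions on the spectrum. The estimate of $\beta$ in \cite{ZZJ}, which concerns $C^{1,1}$ mappings, is shown there to be sharp in the plane. Two questions remain: {\it For a given hyperbolic $\Lambda$ on $\mathbb{R}^d$, which moduli guarantee $C^1$ linearization? What is the best $\beta$ for $C^{1,\alpha}$ mappings?}

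In this paper we answer both. Let $\chi_1<\cdots<\chi_m$ be the distinct values of $\log|\lambda|$ over the eigenvalues $\lambda$ of $\Lambda$, and let $\mathbb{R}^d=E_1\oplus\cdots\oplus E_m$ be the corresponding invariant splitting. Put $\Lambda_l:=\Lambda|_{E_l}$, and let $p_l+1$ be the size of the largest complex Jordan block of $\Lambda_l$. We use the notation $\chi^+:=\max\{\chi,0\}$ and $\chi^-:=\min\{\chi,0\}$.

Define $\alpha_*$ as the largest $a\ge0$ such that
\begin{equation}
\chi_i+a\chi_j^+\ \le\ \chi_k\ \le\ \chi_j+a\chi_i^-
\label{astar}
\end{equation}
for some $i\le j$ and some $k$. Then $\alpha_*\le1$, with equality exactly when Belitskii's condition fails. A triple $(i,j,k)$, $i\le j$, which satisfies (\ref{astar}) with $a=\alpha_*$ is called {\it critical}. By maximality it is of at least one of two types:
\begin{center}
\begin{tabular}{llll}
{\it forward}: & $\chi_i<0$, & $\chi_k=\chi_j+\alpha_*\chi_i$, & with weight $p_k+p_j+\alpha_*p_i$;\\
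{\it backward}: & $\chi_j>0$, & $\chi_k=\chi_i+\alpha_*\chi_j$, & with weight $p_k+p_i+\alpha_*p_j$.
\end{tabular}
\end{center}
Let $\kappa_*$ be the largest of these weights. Our condition on the modulus is
\begin{equation}
\int_0^1\frac{\omega(t)}{t^{1+\alpha_*}}\Big(\log\frac et\Big)^{\kappa_*}dt<\infty .
\label{dini}
\end{equation}
Next, given $\alpha\in(0,1]$ and $i<j$, put
\[
\sigma^-_{ij}(\beta):=(1+\beta)\chi_i+(\alpha-\beta)\chi_j^+,
\qquad
\sigma^+_{ij}(\beta):=(1+\beta)\chi_j+(\alpha-\beta)\chi_i^- .
\]
The intervals $J_{ij}(\beta):=[\sigma^-_{ij}(\beta),\sigma^+_{ij}(\beta)]$, which may be empty, grow with $\beta$. One of them first meets $\{\chi_1,\dots,\chi_m\}$ at
\begin{equation}
\beta_*:=\min_{i<j,\ k}\ \max\Big\{\frac{\chi_k-\chi_j-\alpha\chi_i^-}{\chi_j-\chi_i^-},\
\frac{\chi_i+\alpha\chi_j^+-\chi_k}{\chi_j^+-\chi_i}\Big\},
\label{bstar}
\end{equation}
where $\beta_*:=\infty$ if $m=1$. Note that $\beta_*>0$ if and only if $\alpha>\alpha_*$. For diffeomorphisms with linear part $\Lambda$ we prove the following.
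\begin{description}
\item[{\rm (A)}] All $C^{1,\omega}$ diffeomorphisms are $C^1$ linearizable if and only if (\ref{dini}) holds (Theorems \ref{thm-nec} and \ref{thm-C1}). For $C^{1,\alpha}$ this means $\alpha>\alpha_*$.
\item[{\rm (B)}] All $C^{1,\alpha}$ diffeomorphisms are $C^{1,\beta}$ linearizable if $0<\beta<\min\{\alpha,\beta_*\}$. If $0<\beta_*<\alpha$ and $\Lambda$ is diagonalizable over $\mathbb{C}$, this also holds for $\beta=\beta_*$ (Theorem \ref{thm-H}).
\item[{\rm (C)}] If $0<\beta_*<\alpha$, some $C^{1,\alpha}$ diffeomorphism is not $C^{1,\beta}$ linearizable for any $\beta>\beta_*$ (Theorem \ref{thm-sharp}).
\end{description}
We also decide the endpoint $\beta=\beta_*$ in the presence of Jordan blocks, apart from one degenerate configuration described in Remark \ref{re-sum}.

For $d=2$, (A) gives the criteria of \cite{TL}, and (B)--(C) give the exponents of \cite{ZZ11,ZZ14}. For a contraction, $\alpha_*=1-\chi_m/\chi_1$ and $\kappa_*=(1+\alpha_*)p_1+p_m$. In particular a single Jordan block of size $d$ requires the weight $\log^{2d-2}(e/t)$, which answers the question of Tong and Li. The saddle with eigenvalues $e^{-1},e,e^3$ violates the spectral conditions of \cite{New,RS,ZZJ}; for it we get $\alpha_*=2/3$, and $\beta_*=(3\alpha-2)/4$ when $\alpha>2/3$.

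Section 2 contains the counterexamples for (A). For the positive results we cannot linearize on the stable and unstable manifolds first, as is done in \cite{ZZ14}, because for $d\ge3$ this step may already lose smoothness. Instead, in Section 3 we decompose the unknown conjugacy according to the first and the last spectral block on which it depends, and solve for all pieces at once. For $m=2$ this is the familiar splitting into two functions of one variable and a function vanishing on both axes (cf. \cite{ABZ,RS}). Each piece is summed along orbits with its own spectral gap. Sections 4 and 5 give the $C^1$ and the $C^{1,\beta}$ estimates, and Section 6 proves that $\beta_*$ is sharp.

We fix some conventions. Let $\pi_l$ be the projection onto $E_l$ and $x_l:=\pi_lx$. For a small $\eta>0$ choose Euclidean norms on the $E_l$ such that
\[
e^{a_l}\|x_l\|\le\|\Lambda x_l\|\le e^{b_l}\|x_l\|,
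\qquad a_l:=\chi_l-\eta p_l,\quad b_l:=\chi_l+\eta p_l,
\]
where the intervals $[a_l,b_l]$ are disjoint and do not contain $0$. Put $\|x\|:=\max_l\|x_l\|$, let $B$ be the closed unit ball, and let $B_n:=B\cap\Lambda^{-n}B$. Fix a $C^\infty$ function $\varrho:\mathbb{R}^d\to[0,1]$ which equals $1$ on $\frac14B$ and $0$ outside $\frac12B$. The letter $L$ denotes constants which may change from line to line, and $\asymp$ means equality up to such factors. We shall often use
\begin{equation}
\|\Lambda_l^n\|\asymp(1+|n|)^{p_l}e^{\chi_ln}\quad(n\in\mathbb{Z}),
\qquad
\omega(ct)\le\max\{1,c\}\,\omega(t).
\label{growth}
\end{equation}
{\it Reversing time} means replacing $F$ and $\Lambda$ by their inverses. It preserves smoothness classes and linearizations, reverses the order of the blocks, and exchanges the forward and backward types. For a linearization $\Phi$, we let $U$ be a closed ball about $O$ so small that (\ref{conj}) holds on $U$ and $\|D\Phi-{\rm id}\|\le1/2$ on a ball containing $U\cup\Lambda U\cup F(U)$.

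%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sharpness of the integral condition}

For a forward critical triple $(i,j,k)$ of weight $\kappa$, (\ref{growth}) gives
$\|\Lambda_k^{-n}\|\,\|\Lambda_j^n\|\asymp(1+n)^\kappa\|\Lambda_i^n\|^{-\alpha_*}$ for $n\ge0$. The ratios $\|\Lambda_i^{n+1}\|/\|\Lambda_i^n\|$ lie in $[e^{a_i},e^{b_i}]\subset(0,1)$. Hence the series
\begin{equation}
\Sigma_{ijk}:=\sum_{n\ge0}\|\Lambda_k^{-n}\|\,\|\Lambda_j^n\|\,\omega(\|\Lambda_i^n\|)
\label{series}
\end{equation}
converges if and only if (\ref{dini}) holds with $\kappa$ in place of $\kappa_*$. Moreover, the maximality of $\alpha_*$, applied to the triples $(i,j,i)$, shows that
\begin{equation}
\chi_j+\alpha_*\chi_i\le\chi_i\qquad\mbox{whenever }\chi_i\le\chi_j<0.
\label{stab}
\end{equation}
Thus a forward critical triple with $\chi_j<0$ has $k=i$.

All our counterexamples have the form $F=\Lambda+f$, with $f$ as in the next lemma.

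\begin{lm}
Let $f_1,f_2,\dots$ be smooth mappings supported in disjoint closed balls of radii $r_\nu\to0$, with $\|D^2f_\nu\|\le L\omega(r_\nu)/r_\nu$. Then $f:=\sum f_\nu$ is $C^{1,\omega}$, and $f$ and $Df$ vanish outside the union of the balls.
\label{lm-bump}
\end{lm}

{\bf Proof}. We have $\|Df_\nu\|\le L\omega(r_\nu)$ and the supports are disjoint, so the series converges in the $C^1$ norm. For $\|x-y\|=t$,
\[
\|Df_\nu(x)-Df_\nu(y)\|\le L\omega(r_\nu)\min\{1,t/r_\nu\}\le L\omega(t).
\]
At most two terms contribute to $Df(x)-Df(y)$. \quad$\Box$

\begin{lm}
Let $\Phi$ be a $C^1$ linearization of $\Lambda+f$. Suppose that the points $\Lambda^nx$, $n\ge0$, lie in $U$ and tend to $O$, and that $f=0$ and $Df|_{E_i}=0$ at each of them. Then $\pi_iD\Phi(x)|_{E_i}={\rm id}$.
\label{lm-rigid}
\end{lm}

{\bf Proof}. The operators $M_n:=\pi_iD\Phi(\Lambda^nx)|_{E_i}-{\rm id}$ tend to $0$. Differentiating (\ref{conj}) gives $M_{n+1}=\Lambda_iM_n\Lambda_i^{-1}$. All eigenvalues of the linear map $M\mapsto\Lambda_iM\Lambda_i^{-1}$ have modulus one, so none of its nonzero orbits tends to $0$. \quad$\Box$

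\begin{thm}
If {\rm (\ref{dini})} fails, then there is a $C^{1,\omega}$ diffeomorphism with linear part $\Lambda$ which has no $C^1$ linearization.
\label{thm-nec}
\end{thm}

{\bf Proof}. After reversing time if necessary, there is a forward critical triple with $\Sigma_{ijk}=\infty$. From the real Jordan form we choose unit vectors $u\in E_i$, $v\in E_j$ and a linear functional $\ell$ on $E_k$, and write $\delta_n:=\|\Lambda^nu\|$ and $\ell_n:=\ell\circ\Lambda_k^{-n}$ for $n\ge0$. If $\alpha_*<1$, we choose them with maximal growth:
\[
\delta_n\asymp\|\Lambda_i^n\|,\qquad\|\Lambda^nv\|\asymp\|\Lambda_j^n\|,\qquad\|\ell_n\|\asymp\|\Lambda_k^{-n}\|.
\]
If $\alpha_*=1$, we choose them with the purely exponential rates $e^{\chi_in}$, $e^{\chi_jn}$, $e^{-\chi_kn}$. In both cases, for every $c>0$,
\begin{equation}
\sum_{n\ge0}\|\ell_{n+1}\|\,\|\Lambda^nv\|\,\omega(c\delta_n)=\infty
\qquad\mbox{and}\qquad
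\|\ell_n\|\,\|\Lambda^nv\|\,\delta_n\le L.
\label{div}
\end{equation}
Indeed, the last product has exponential rate $(1-\alpha_*)\chi_i$. If $\alpha_*=1$ it is $\asymp1$, and the series diverges because $\omega(t)\ge\omega(1)t$ for $t\le1$.

Let $\xi_n\in E_k$ be a unit vector with $\ell_{n+1}(\xi_n)=\|\ell_{n+1}\|$. Let $v_n^*=v_n^*\circ\pi_j$ be a functional of norm one with $v_n^*(\Lambda^nv)=\|\Lambda^nv\|$. Our building blocks are
\[
f_{n,z,c}(x):=\omega(c\delta_n)\,\varrho\Big(\frac{x-\Lambda^nz}{c\delta_n}\Big)\,v_n^*(x-\Lambda^nz)\,\xi_n,
\]
which satisfy the bound of Lemma \ref{lm-bump} on the balls of radius $c\delta_n$ about $\Lambda^nz$. In each of two cases we define $f$ and suppose that $F=\Lambda+f$ has a $C^1$ linearization $\Phi$. The functions $\varphi_n:=\ell_n\circ\pi_k\circ\Phi$ then satisfy
\begin{equation}
\varphi_{n+1}\circ F=\varphi_n\quad\mbox{on }U,
\qquad
D\varphi_{n+1}(x)\,\xi_n\ge\tfrac12\|\ell_{n+1}\|,
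\label{phin}
\end{equation}
the latter on a ball containing $U\cup\Lambda U\cup F(U)$. Fix $n_0$ such that $\Lambda^{n_0}u$ is an interior point of $U$.

{\it Case $i<j$.} Take $c\le1/2$ with $(1+c)e^{b_i}<1-c$ and put $f:=\sum_{n\ge0}f_{n,u,c}$. The ranges of $\|x_i\|$ on the balls are disjoint, the balls lie in $\{\|x_j\|\le\|x_i\|\}$, and $f=0$ on $E_i\cup E_j$. For small $s>0$ let
\[
z_n:=\Lambda^n(u+sv),\qquad
q_n:=\varphi_n(z_n)-\varphi_n(\Lambda^nu)-\varphi_n(s\Lambda^nv).
\]
As long as $z_n\in U$, we have $|q_n|\le L\|\ell_n\|\min\{\delta_n,s\|\Lambda^nv\|\}$ and, by (\ref{phin}),
\begin{equation}
q_n-q_{n+1}=\varphi_{n+1}(F(z_n))-\varphi_{n+1}(\Lambda z_n)
\ge\frac s2\,\varrho\Big(\frac{s\Lambda^nv}{c\delta_n}\Big)\|\ell_{n+1}\|\,\|\Lambda^nv\|\,\omega(c\delta_n).
\label{jump}
\end{equation}
In particular $|q_{n_0}|\le Ls$.

If $\chi_j>0$, let $N$ be the last time with $z_N\in U$. Then $s\|\Lambda^Nv\|\asymp1$, and (\ref{div}) gives $|q_N|\le L\|\ell_N\|\delta_N\le Ls$. If $\chi_j<0$, then $k=i$. For all large $N$, Lemma \ref{lm-rigid} applies at each point of the segments $[O,\Lambda^Nu]$ and $[s\Lambda^Nv,z_N]$. Indeed, the first lies in $E_i$, and the forward iterates of the second lie in $\{\|x_j\|>\|x_i\|\}$. Integrating along these segments gives $q_N=\ell(u)-\ell(u)=0$.

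In either case the sum of (\ref{jump}) over $n_0\le n<N$ is at most $Ls$, with $N\to\infty$ as $s\to0$. Dividing by $s$ and letting $s\to0$, we contradict (\ref{div}).

{\it Case $i=j$.} Here $k=i$. Choose disjoint intervals $[t_\nu-c_\nu,t_\nu+c_\nu]\subset(e^{b_i},1)$ with $c_\nu>0$, $\nu\ge1$, and then integers $N_\nu$ such that
\[
\sum_{n=\nu}^{N_\nu}\|\ell_{n+1}\|\,\|\Lambda^nv\|\,\omega(c_\nu\delta_n)\ge\nu .
\]
Put $f:=\sum_\nu\sum_{n=\nu}^{N_\nu}f_{n,t_\nu u,c_\nu}$. The ranges of $\|x_i\|$ on the balls are again disjoint, and $f=0$ at all points $t_\nu\Lambda^nu$. Fix $\nu\ge n_0$ and let $q_n:=D\varphi_n(t_\nu\Lambda^nu)\Lambda^nv$ for $n\ge n_0$. By (\ref{phin}),
\[
q_n-q_{n+1}\ge\tfrac12\|\ell_{n+1}\|\,\|\Lambda^nv\|\,\omega(c_\nu\delta_n)
\qquad\mbox{for }\nu\le n\le N_\nu,
\]
and $q_n=q_{n+1}$ for the other $n$. Lemma \ref{lm-rigid} gives $q_{N_\nu+1}=\ell(v)$. Thus $q_{n_0}\ge\ell(v)+\nu/2$. This is impossible for large $\nu$, because $D\Phi$ is bounded on $U$. \quad$\Box$

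%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Decomposition of the conjugacy equation}

Let $F=\Lambda+f$ be $C^{1,\omega}$. Replacing $F(x)$ by $\tau^{-1}F(\tau x)$ with a small $\tau>0$, we may assume that $f$ is defined on $2B$ and that
\[
\|Df(x)-Df(y)\|\le\tilde\omega(\|x-y\|),\qquad\tilde\omega(t):=M\omega(\tau t).
\]
Put $\varepsilon:=\tilde\omega(1)$. In Sections 3--5 the constants $L$ do not depend on $\tau$. We look for $\Phi^{-1}$ in the form $H={\rm id}+h$, so that (\ref{conj}) becomes
\begin{equation}
h\circ\Lambda-\Lambda h=f\circ H\qquad\mbox{near }O.
\label{heq}
\end{equation}

A {\it segment} is a set of indices $I=\{i,\dots,j\}$ with $1\le i\le j\le m$. The letters $i$ and $j$ always denote the ends of $I$, and $K$ denotes another segment. Write $P_I=P_{i,j}:=\pi_i+\cdots+\pi_j$ and $E_I:=P_I\mathbb{R}^d$, an empty sum being $0$. For a mapping $g$ on $B$ with $g(O)=0$, define
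\begin{equation}
g^I:=g\circ P_{i,j}-g\circ P_{i+1,j}-g\circ P_{i,j-1}+g\circ P_{i+1,j-1}.
\label{piece}
\end{equation}
The mapping $g^I$ is {\it of type $I$}: it depends only on $P_Ix$, and it vanishes when $x_i=0$ and when $x_j=0$. By telescoping,
\begin{equation}
g\circ P_I=\sum_{K\subset I}g^K,\qquad\mbox{and in particular}\qquad g=\sum_Ig^I.
\label{tele}
\end{equation}
If $g$ is of type $I$, then $g\circ P_K$ equals $g$ for $K\supset I$ and $0$ otherwise. In that case $g^I=g$ and all other pieces of $g$ vanish.

Let $h:B\to\mathbb{R}^d$ be $1$-Lipschitz with $h(O)=0$, so that $H(B)\subset2B$. Put
\[
R^I:=(\varrho\circ P_I)\,(f\circ H)^I,
\]
extended by $0$ where $P_Ix\notin B$. Then $R^I$ is of type $I$, and $\sum_IR^I=f\circ H$ on $\frac14B$. For each $I$ we shall choose a projection $\Pi_I$, equal to a sum of some of the $\pi_k$, and define
\begin{equation}
Th:=\sum_I\sum_{t\in\mathbb{Z}}G_I(t)\,R^I\circ\Lambda^t,
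\qquad
G_I(t):=\begin{cases}-\Lambda^{-t-1}\Pi_I,&t\ge0,\\ \Lambda^{-t-1}({\rm id}-\Pi_I),&t<0.\end{cases}
\label{defT}
\end{equation}
The operator $G_I(t-1)-\Lambda G_I(t)$ equals ${\rm id}$ for $t=0$ and $0$ otherwise. Hence, provided the series converge, every fixed point of $T$ solves (\ref{heq}). Moreover,
\begin{equation}
(Th)^I\circ\Lambda^n=\sum_tG_I(t-n)\,R^I\circ\Lambda^t\qquad\mbox{on }B_n.
\label{shift}
\end{equation}

The next lemma says that $DR^I$ is an affine function of the derivatives $Dh^K$, with coefficients as regular as $Df$ even when $h$ is only Lipschitz.

\begin{lm}
Almost everywhere on $E_I$, and everywhere if $h$ is $C^1$,
\begin{equation}
DR^I=C_0+\sum_{K\subset I}C_K\,Dh^K,
\label{DR}
\end{equation}
where the operator-valued functions $C_0$ and $C_K$ on $E_I$ have the following properties.
\begin{description}
\item[{\rm (C1)}] They have modulus of continuity $L\tilde\omega$ and vanish at $O$ and outside $\frac12B$.
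\item[{\rm (C2)}] The functions $C_K$ with $i\notin K$ and $C_0\pi_l$ with $l\ne i$ vanish on $\{x_i=0\}$. The same holds with $j$ in place of $i$.
\end{description}
\label{lm-dec}
\end{lm}

{\bf Proof}. Let $g:=f\circ H$ and $A:=Df\circ H$. Write (\ref{piece}) as $g^I=\sum\pm g\circ P_{I'}$, where $I'$ runs over four segments, possibly empty. By (\ref{tele}),
\[
D(g\circ P_{I'})=(A\circ P_{I'})\Big(P_{I'}+\sum_{K\subset I'}Dh^K\Big).
\]
Therefore (\ref{DR}) holds with
\[
C_K:=\varrho\sum_{I'\supset K}\pm A\circ P_{I'},
\qquad
C_0:=g^I\,D\varrho+\sum_{l\in I}C_{\{l\}}\pi_l .
\]
On $B$, the function $A$ has modulus $2\tilde\omega$, the function $g^I$ is $L\varepsilon$-Lipschitz, and both vanish at $O$. Since $\varepsilon\min\{1,t\}\le\tilde\omega(t)$, this gives (C1). If $i\notin K$, the terms of $C_K$ come in pairs of opposite sign whose segments differ only by the index $i$. They cancel on $\{x_i=0\}$, where $g^I$ also vanishes. The argument for $j$ is the same. \quad$\Box$

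%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$C^1$ linearization under the integral condition}

In this section we assume (\ref{dini}). Then $\alpha_*<1$ and $\omega(t)=O(t^{\alpha_*})$ as $t\to0$. Put $p:=\max_lp_l$. If $\alpha_*=0$, all triples $(l,l,l)$ are critical, so $\kappa_*=2p$. Hence in every case
\begin{equation}
\sum_{n\ge0}(1+n)^p\omega(e^{-n})<\infty .
\label{logdini}
\end{equation}
For a small $\zeta>0$ define rates $\gamma_I^-<\gamma_I^+$ by
\[
(\gamma_I^-,\gamma_I^+):=
\begin{cases}
(\chi_i-\zeta,\ \chi_i),&\chi_j<0,\\
(\chi_j,\ \chi_j+\zeta),&\chi_i>0,\\
(\chi_i+\alpha_*\chi_j,\ \chi_j+\alpha_*\chi_i),&\chi_i<0<\chi_j,
\end{cases}
\]
except that, in the third case, an endpoint which is not one of the $\chi_k$ is moved outwards by $\zeta$. By the maximality of $\alpha_*$, no $\chi_k$ lies strictly between $\gamma_I^-$ and $\gamma_I^+$. Let $\Pi_I$ be the sum of the $\pi_k$ with $\chi_k\ge\gamma_I^+$. Put $p_I^\pm:=p_k$ if $\gamma_I^\pm=\chi_k$ for some $k$, and $p_I^\pm:=0$ otherwise. Then
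\[
\|G_I(n)\|\le Lw_I(n),\qquad\mbox{where}\quad
w_I(n):=(1+|n|)^{p_I^\pm}e^{-\gamma_I^\pm n}\quad\mbox{for }\pm n\ge0.
\]
For $x\in B_n$ let $\nu_n(x):=(1+\min\{|n|,-\log\|\Lambda^nx\|\})^p$. We claim that
\begin{equation}
w_I(n)\,w_I(t-n)\le L\,\nu_n(x)\,w_I(t),\qquad\forall x\in B_n\cap B_t.
\label{conv}
\end{equation}
Let $s:=\min\{|n|,|t-n|\}$. If $n$ and $t-n$ have opposite signs, the left side is at most $(1+s)^{2p}e^{-(\gamma_I^+-\gamma_I^-)s}w_I(t)$. Otherwise it is at most $(1+s)^pw_I(t)$, and $n$ lies between $0$ and $t$. Hyperbolicity then gives $\|\Lambda^nx\|\le e^{-cs}$ with a fixed $c>0$. This proves (\ref{conv}).

Let ${\cal B}$ be the Banach space of families $Q=(Q^I)$ of measurable functions $Q^I:B\cap E_I\to{\cal L}(E_I,\mathbb{R}^d)$ with finite norm $\|Q\|:=\sup_{n\in\mathbb{Z}}|Q|_n$, where
\[
|Q|_n:=\max_I\ \operatorname*{ess\,sup}_{x\in B_n\cap E_I}\ \frac{w_I(n)}{\nu_n(x)}\,\|Q^I(\Lambda^nx)\Lambda^n\| .
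\]
Note that $|Q|_0$ is the supremum norm. For $K\subset I$ we regard $Q^K$ as the function $x\mapsto Q^K(P_Kx)P_K$ on $B\cap E_I$.

\begin{lm}
There are numbers $\mu_n\ge0$ and functions $\theta_n\ge0$, independent of $h$, such that for all $n\in\mathbb{Z}$, $K\subset I$, $Q\in{\cal B}$ and almost all $x\in B\cap E_I$,
\[
w_I(n)\|C_0(\Lambda^nx)\Lambda^n\|\le\mu_n,
\qquad
w_I(n)\|(C_KQ^K)(\Lambda^nx)\Lambda^n\|\le\mu_n\|Q\|+\theta_n(x)|Q|_n .
\]
The quantity $\sum_n\mu_n+\sup_x\sum_n\theta_n(x)$ is finite and tends to $0$ with $\tau$.
\label{lm-C1}
\end{lm}

{\bf Proof}. Lemma \ref{lm-dec} and the weights are symmetric under replacing $\Lambda$ by $\Lambda^{-1}$, so it suffices to treat $n\ge0$ and a fixed $I$. Then $\|\Lambda^n|_{E_I}\|=\|\Lambda_j^n\|$. Put
\[
\hat\mu_n:=w_I(n)\|\Lambda_j^n\|\,\tilde\omega(\min\{1,\|\Lambda_i^n\|\}),
\qquad
\hat\theta_n(x):=\tilde\omega(\|\Lambda^nx\|)\Big(\log\frac e{\|\Lambda^nx\|}\Big)^p,
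\]
with $\hat\theta_n(x):=0$ unless $0<\|\Lambda^nx\|\le1$.

We first check summability. If $\chi_i>0$, then $\hat\mu_n$ decays geometrically. If $\chi_i<0$, then $\gamma_I^+\ge\chi_j+\alpha_*\chi_i$, by (\ref{stab}) when $\chi_j<0$. Strict inequality gives geometric decay, because $\omega(t)=O(t^{\alpha_*})$. In the case of equality, $\gamma_I^+=\chi_k$ for a forward critical triple $(i,j,k)$, and $\sum\hat\mu_n$ is dominated by a multiple of the convergent series (\ref{series}). An orbit has at most $L$ points in each shell $e^{-l-1}<\|y\|\le e^{-l}$. Therefore $\sum_n\hat\theta_n(x)\le L\sum_{l\ge0}(1+l)^p\tilde\omega(e^{-l})$, which is finite by (\ref{logdini}). Both sums tend to $0$ with $\tau$, by dominated convergence.

By (C1) and (C2), the terms $C_0\pi_l$ with $l\ne i$ contribute at most $L\hat\mu_n$, and the terms $C_KQ^K$ with $i\notin K$ at most $L\hat\mu_n|Q|_0$. If $\chi_i>0$, these bounds hold for all $l$ and $K$. So let $\chi_i<0$. The term $C_0\pi_i$ also contributes at most $L\hat\mu_n$, since concavity gives
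\[
\|\Lambda_i^n\|\,\tilde\omega(\|\Lambda_j^n\|)\le\|\Lambda_j^n\|\,\tilde\omega(\|\Lambda_i^n\|).
\]
A term with $i\in K$ vanishes unless $x\in B_n$, and then it contributes at most
\[
L\,\tilde\omega(\|\Lambda^nx\|)\,\frac{w_I(n)}{w_K(n)}\,\nu_n(P_Kx)\,|Q|_n .
\]
For $K=I$ this is at most $L\hat\theta_n(x)|Q|_n$. The same holds if $\chi_j<0$, because then $w_K(n)=w_I(n)$ and $1+n\le L\log(e/\|\Lambda^nx\|)$. In the remaining case $K\ne I$ and $\chi_j>0$, so that $\gamma_K^+<\gamma_I^+$. The contribution is then at most $L\varepsilon e^{-cn}\|Q\|$ for some $c>0$. \quad$\Box$

\begin{thm}
If {\rm (\ref{dini})} holds, then every $C^{1,\omega}$ diffeomorphism with linear part $\Lambda$ has a $C^1$ linearization.
\label{thm-C1}
\end{thm}

{\bf Proof}. Let ${\cal K}$ be the set of Lipschitz mappings $h:B\to\mathbb{R}^d$ with $h(O)=0$ such that the family $(Dh^I)$ has norm at most $m^{-2}$ in ${\cal B}$. Its elements are $1$-Lipschitz. The set is convex and compact in the uniform norm, since the bounds on the derivatives pass to weak-$*$ limits. For $h\in{\cal K}$ define an affine map ${\cal S}_h$ on ${\cal B}$ by
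\[
({\cal S}_hQ)^I(x):=\sum_tG_I(t)\Big(C_0+\sum_{K\subset I}C_KQ^K\Big)(\Lambda^tx)\,\Lambda^t .
\]
Shift the index as in (\ref{shift}), and apply (\ref{conv}) and Lemma \ref{lm-C1}. For small $\tau$ we obtain
\[
\|{\cal S}_h0\|\le\tfrac12m^{-2},
\qquad
\|{\cal S}_hQ-{\cal S}_hQ'\|\le\tfrac12\|Q-Q'\|,
\]
and the same bounds hold for every partial sum.

By (\ref{DR}), the partial sums of (\ref{defT}) therefore lie in ${\cal K}$. The majorants in Lemma \ref{lm-C1} do not depend on $h$, so the derivatives of these partial sums converge in $L^1(B)$, uniformly in $h$. On the compact set ${\cal K}$, the $L^1$ distance between derivatives is uniformly equivalent to a metric at least as strong as the uniform one. Indeed, by the Arzel\`a--Ascoli theorem, uniformly Lipschitz functions which vanish at $O$ tend to $0$ uniformly if their derivatives tend to $0$ in $L^1$. Thus (\ref{defT}) converges uniformly in $x\in B$ and $h\in{\cal K}$, and $T:{\cal K}\to{\cal K}$ is continuous. Schauder's theorem gives a fixed point $h$, and $(Dh^I)$ is the unique fixed point of ${\cal S}_h$.

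It remains to prove that $Dh$ is continuous. Let ${\cal B}_0$ be the closed subspace of continuous families $Q\in{\cal B}$ with $|Q|_n\to0$ as $|n|\to\infty$. For $Q\in{\cal B}_0$, the terms of ${\cal S}_hQ$ with $|t|>N$ have total norm at most
\[
L(1+\|Q\|)\sum_{|t|>N}\mu_t+L\sup_{|t|>N}|Q|_t,
\]
which tends to $0$ as $N\to\infty$. Each single term lies in ${\cal B}_0$, because $w_I(n)w_I(t-n)\to0$ as $|n|\to\infty$ for fixed $t$. Hence ${\cal S}_h$ preserves ${\cal B}_0$, and its fixed point lies in ${\cal B}_0$. So $h$ is $C^1$, and $Dh(O)=0$ by (C1). By (\ref{heq}), $\Phi:=H^{-1}$ is a $C^1$ linearization. \quad$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$C^{1,\beta}$ linearization up to the exponent $\beta_*$}

Now let $0<\beta<\alpha\le1$ and $\omega(t)=t^\alpha$, so that $\tilde\omega(t)=\varepsilon t^\alpha$. For $i<j$, any $k$, and $n\ge0$, put
\begin{align*}
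\Gamma^+_{ijk}(n)&:=\|\Lambda_k^{-n}\|\,\|\Lambda_j^{n}\|^{1+\beta}\min\{1,\|\Lambda_i^{n}\|\}^{\alpha-\beta},\\
\Gamma^-_{ijk}(n)&:=\|\Lambda_k^{n}\|\,\|\Lambda_i^{-n}\|^{1+\beta}\min\{1,\|\Lambda_j^{-n}\|\}^{\alpha-\beta}.
\end{align*}
The hypothesis of this section is
\begin{description}
\item[{\rm (H$_\beta$)}] for all $i<j$ and all $k$, at least one of the sequences $\Gamma^+_{ijk}$, $\Gamma^-_{ijk}$ is bounded.
\end{description}
By (\ref{growth}), the two sequences have exponential rates $\sigma^+_{ij}(\beta)-\chi_k$ and $\chi_k-\sigma^-_{ij}(\beta)$, and polynomial factors come only from Jordan blocks. Hence (H$_\beta$) holds for $\beta<\beta_*$, and also for $\beta=\beta_*$ if all $p_l$ are $0$.

For any segment $I$ put
\[
s_I^+:=(1+\beta)b_j+(\alpha-\beta)b_i^-,
\qquad
s_I^-:=(1+\beta)a_i+(\alpha-\beta)a_j^+,
\]
where $b_i^-=\min\{b_i,0\}$ and $a_j^+=\max\{a_j,0\}$. For $i<j$ and small $\eta$, the sequence $\Gamma^+_{ijk}$ is bounded if and only if $a_k\ge s_I^+$, and $\Gamma^-_{ijk}$ is bounded if and only if $b_k\le s_I^-$. The rates, projections and weights of Section 4 are now replaced by new ones.

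\begin{lm}
Assume {\rm (H$_\beta$)}. For small $\eta$ there are numbers $\gamma_I^-\le\gamma_I^+$ with the following properties, and with those obtained from them by reversing time.
\begin{description}
\item[{\rm (G1)}] For every $k$, either $a_k\ge\gamma_I^+$ or $b_k\le\gamma_I^-$.
\item[{\rm (G2)}] $\gamma_I^+\ge s_I^+$, and the inequality is strict if $i=j$ and $\chi_i<0$.
\item[{\rm (G3)}] Let $K\subset I$. If $i\in K$ or $\chi_i>0$, then $\gamma_K^+\le\gamma_I^+$. Otherwise $\gamma_K^++\alpha b_i<\gamma_I^+$.
\end{description}
\label{lm-rates}
\end{lm}

{\bf Proof}. Put $c_l:=(1+\beta)\chi_l$ if this number equals some $\chi_k$ with $p_k=p_l=0$. Otherwise put $c_l:=(1+\beta)\chi_l+\sqrt\eta\,{\rm sgn}\,\chi_l$. For small $\eta$, the $c_l$ increase with $l$ and lie in no open interval $(a_k,b_k)$. Moreover $c_l\ge(1+\beta)b_l$ if $\chi_l>0$. Define
\[
\gamma_I^+:=\begin{cases}\max\{s_I^+,c_i\},&\chi_i<0,\\ c_j,&\chi_i>0,\end{cases}
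\qquad
\gamma_I^-:=\begin{cases}\min\{s_I^-,c_j\},&\chi_j>0,\\ c_i,&\chi_j<0.\end{cases}
\]
These definitions are symmetric under reversal of time. If $i=j$ and $\chi_i<0$, then $s_I^+=(1+\alpha)b_i<c_i$ because $\beta<\alpha$. This gives (G2).

If $\chi_i<0<\chi_j$, then $\gamma_I^-=s_I^-<s_I^+=\gamma_I^+$, and (G1) is (H$_\beta$). Let $\chi_j<0$, so that $\gamma_I^-=c_i\le\gamma_I^+$, and suppose $b_k>c_i$. Then $a_k\ge c_i$, and we need $a_k\ge s_I^+$. This is clear if $i=j$. If $i<j$, boundedness of $\Gamma^-_{ijk}$ would mean $\chi_k<(1+\beta)\chi_i$, or equality with $p_k=p_i=0$. Both alternatives give $b_k\le c_i$. So $\Gamma^+_{ijk}$ is bounded, as required. The case $\chi_i>0$ is symmetric, and (G1) is proved.

The first part of (G3) follows from the monotonicity of $b_l$ and $c_l$. For the second, note that $\gamma_K^+\le(1+\beta)b_j+\sqrt\eta$. Hence $\gamma_K^++\alpha b_i\le s_I^++\beta b_i+\sqrt\eta<s_I^+$. \quad$\Box$

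Let $\Pi_I$ be the sum of the $\pi_k$ with $a_k\ge\gamma_I^+$, and let $w_I(n):=\min\{e^{-\gamma_I^+n},e^{-\gamma_I^-n}\}$. Then
\begin{equation}
\|G_I(n)\|\le Lw_I(n),\qquad w_I(n)\,w_I(t-n)\le w_I(t).
\label{conv2}
\end{equation}
Write $h^I_n:=h^I\circ\Lambda^n$ and $R^I_n:=R^I\circ\Lambda^n$. Let ${\cal K}_\beta$ be the set of $C^1$ mappings $h:B\to\mathbb{R}^d$ such that $h(O)=0$, $Dh(O)=0$ and
\begin{equation}
w_I(n)\,\|Dh^I_n(x)-Dh^I_n(y)\|\le m^{-2}\|x-y\|^\beta
\label{Kbeta}
\end{equation}
for all $I$, all $n\in\mathbb{Z}$ and all $x,y\in B_n$. Taking $n=0$, we see that $h$ and all $h^I$ are $1$-Lipschitz and that ${\cal K}_\beta$ is a compact convex subset of $C^1(B,\mathbb{R}^d)$.

\begin{lm}
There are functions $\mu_n(x,y)\ge0$, independent of $f$ and $h$, with $\sum_{n\in\mathbb{Z}}\mu_n(x,y)\le L\|x-y\|^\beta$, such that
\[
w_I(n)\,\|DR^I_n(x)-DR^I_n(y)\|\le\varepsilon\,\mu_n(x,y),
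\qquad\forall h\in{\cal K}_\beta,\ \forall x,y\in B\cap E_I .
\]
\label{lm-key}
\end{lm}

{\bf Proof}. By symmetry we may assume $n\ge0$, so that $w_I(n)=e^{-\gamma_I^+n}$ and $\|\Lambda^n|_{E_I}\|\le e^{b_jn}$. Let $r:=\|x-y\|\in(0,2]$ and $q_n:=re^{(b_j-b_i^-)n}$. The main majorant is
\begin{align*}
\Omega_n&:=w_I(n)\,e^{b_jn}\min\{e^{b_jn}r,\ e^{b_i^-n}\}^\alpha\\
&\phantom{:}=r^\beta e^{(s_I^+-\gamma_I^+)n}\min\{q_n^{\alpha-\beta},\ q_n^{-\beta}\}.
\end{align*}
If $b_j>b_i^-$, then $q_n$ grows geometrically. As in the planar proof of \cite{ZZ14}, we split the sum where $q_n$ passes $1$ and get two geometric series. If $b_j=b_i^-$, then $i=j$ and $\chi_i<0$, so the inequality in (G2) is strict. In both cases
\begin{equation}
\sum_{n\ge0}\Omega_n\le Lr^\beta .
\label{main}
\end{equation}
For a coefficient $C$ from Lemma \ref{lm-dec} write $\Delta C:=C(\Lambda^nx)-C(\Lambda^ny)$. If $C$ vanishes on $\{x_i=0\}$, or if $\chi_i>0$, then (C1) bounds $\|C\circ\Lambda^n\|$ on $B$ by $L\varepsilon e^{\alpha b_i^-n}$. Therefore
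\begin{equation}
w_I(n)\,e^{b_jn}\|\Delta C\|\le L\varepsilon\,\Omega_n .
\label{DeltaC}
\end{equation}

{\it Step 1: the term $C_0$.} Estimate (\ref{DeltaC}) covers $\Delta C_0\,\Lambda^n\pi_l$ unless $l=i$ and $\chi_i<0$. In that case, since $b_i+\alpha b_j\le b_j+\alpha b_i$,
\[
w_I(n)\|\Delta C_0\,\Lambda^n\pi_i\|
\le L\varepsilon\,w_I(n)e^{b_in}(e^{b_jn}r)^\alpha
\le L\varepsilon\,w_I(n)e^{b_jn}(e^{b_in}r)^\alpha
\le L\varepsilon\,\Omega_n .
\]

The other terms of (\ref{DR}) vanish unless one of $\Lambda^nx$, $\Lambda^ny$ lies in $\frac12B$. We may assume $\Lambda^ny\in\frac12B$, provided that we symmetrize the final majorant in $x$ and $y$. The term with index $K$ then contributes
\begin{equation}
C_K(\Lambda^nx)\big(Dh^K_n(x)-Dh^K_n(y)\big)+\Delta C_K\,Dh^K_n(y),
\label{two}
\end{equation}
where the first summand is read as $0$ if $x\notin B_n$.

{\it Step 2: the first summand of {\rm (\ref{two})}.} By (\ref{Kbeta}), its norm times $w_I(n)$ is at most
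\[
e^{(\gamma_K^+-\gamma_I^+)n}\|C_K(\Lambda^nx)\|\,r^\beta .
\]
If $i\in K$ or $\chi_i>0$, then (G3) bounds this by $L\varepsilon\|\Lambda^nx\|^\alpha r^\beta$. By hyperbolicity, the sum of $\|\Lambda^nx\|^\alpha$ over all $n$ with $\Lambda^nx\in B$ is at most $L$. Otherwise $\|C_K(\Lambda^nx)\|\le L\varepsilon e^{\alpha b_in}$ by (C2), and (G3) gives a convergent geometric series.

{\it Step 3: the second summand of {\rm (\ref{two})}.} If $i\notin K$ or $\chi_i>0$, use $\|Dh^K_n(y)\|\le e^{b_jn}$ and (\ref{DeltaC}). So let $i\in K$ and $\chi_i<0$. Then $\gamma_K^+\le\gamma_I^+$, and (C1) gives
\begin{equation}
\|\Delta C_K\|\le L\varepsilon\min\{1,e^{b_jn}r\}^\alpha\le L\varepsilon\,e^{\beta b_jn}r^\beta .
\label{DCK}
\end{equation}
If $\chi_j<0$, we use $w_I(n)\|Dh^K_n(y)\|\le1$, which follows from (\ref{Kbeta}) with one point at $O$. The right side of (\ref{DCK}) is then a summable majorant.

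If $\chi_j>0$, we need a better bound on $Dh_n^K(y)$, and we obtain it by Landau's interpolation argument. Since $h^K$ is $1$-Lipschitz and vanishes on $\{x_i=0\}$, we have $\|h^K_n\|\le e^{b_in}$ on $B_n$. Put
\[
\zeta:=\tfrac12(1-\alpha+\beta)|b_i|>0,\qquad\delta:=\tfrac12e^{-(b_j+\zeta)n}.
\]
For a unit vector $u\in E_I$, the points $(1-\delta)y$ and $(1-\delta)y+\delta u$ lie in the convex set $B_n$, within $2\delta$ of $y$. Compare $Dh_n^K(y)u$ with the difference quotient of $h_n^K$ between them. By (\ref{Kbeta}),
\[
\|Dh^K_n(y)\|\le2\delta^{-1}e^{b_in}+(2\delta)^\beta e^{\gamma_I^+n}.
\]
Together with (\ref{DCK}) and $\gamma_I^+\ge(1+\beta)b_j+(\alpha-\beta)b_i$, this yields
\[
w_I(n)\,\|\Delta C_K\|\,\|Dh^K_n(y)\|\le L\varepsilon\,r^\beta\big(e^{-\zeta n}+e^{-\beta\zeta n}\big).
\]
The three steps and (\ref{main}) prove the lemma. \quad$\Box$

\begin{thm}
Let $0<\beta<\alpha\le1$ and assume {\rm (H$_\beta$)}. Then every $C^{1,\alpha}$ diffeomorphism with linear part $\Lambda$ has a $C^{1,\beta}$ linearization. In particular this is true if $\beta<\beta_*$, and also if $\beta=\beta_*$ and $\Lambda$ is diagonalizable over $\mathbb{C}$.
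\label{thm-H}
\end{thm}

{\bf Proof}. Let $h\in{\cal K}_\beta$. By (\ref{conv2}) and Lemma \ref{lm-key}, for $x,y\in B_n\cap E_I$,
\[
w_I(n)\sum_t\|G_I(t-n)\|\,\|DR^I_t(x)-DR^I_t(y)\|\le L\varepsilon\|x-y\|^\beta .
\]
Choose $\tau$ so that $L\varepsilon\le m^{-2}$. By (\ref{shift}), all partial sums of (\ref{defT}) then lie in ${\cal K}_\beta$. Taking $n=0$ and $y=O$, where $DR^I_t$ vanishes, we see that their derivatives converge pointwise. Since ${\cal K}_\beta$ is compact, the series converges in $C^1$ and $Th\in{\cal K}_\beta$.

The majorants $\mu_t(x,O)$ do not depend on $h$. By dominated convergence, $D(Th)(x)$ depends continuously on $h$ for each $x$. By compactness again, $T$ is continuous on ${\cal K}_\beta$. Schauder's theorem gives a fixed point $h$, which solves (\ref{heq}). The mapping $H={\rm id}+h$ is $C^{1,\beta}$ with $DH(O)={\rm id}$, and its local inverse is the required linearization. \quad$\Box$

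\begin{re}
{\rm
For $m=2$, formula (\ref{bstar}) gives $\beta_*=\alpha\min\{|\chi_1|,\chi_2\}/(\chi_2-\chi_1)$ for a saddle, and $\beta_*=\alpha/\alpha_0-1$ for a contraction with $\alpha>\alpha_0$. These are the exponents of \cite{ZZ14} and \cite{ZZ11}. For $\alpha=1$, the inequality $\beta_*>0$ is Belitskii's condition. Thus this condition alone gives $C^{1,\beta}$ linearization of $C^{1,1}$ mappings for all $0<\beta<\min\{1,\beta_*\}$.
}
\end{re}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sharpness of the exponent $\beta_*$}

As in the planar examples of \cite{ZZ14}, we compare a linearization at the two ends of an orbit which passes close to $O$. We do so with a mixed difference of order four on nine points, only one of which ever meets the nonlinearity.

\begin{lm}
Fix $i<j$ and $k$. Let $\delta_n\to0$ be positive, and let $u_n\in E_i$, $v_n\in E_j$, $\xi_n\in E_k$ be unit vectors. After passing to a subsequence, there is a $C^{1,\alpha}$ diffeomorphism $F$ with linear part $\Lambda$ and the following property. Let $\Phi$ be a linearization of $F$ which is $C^{1,\beta}$ on $U$, $0<\beta\le\alpha$, and put
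\[
W_n(t):=\Lambda^{-t}\pi_k\sum_{s,s'=0}^2(-1)^{s+s'}\binom2s\binom2{s'}\,\Phi\big(\delta_n\Lambda^t(su_n+s'v_n)\big).
\]
Then:
\begin{description}
\item[{\rm (i)}] $W_n(0)-W_n(1)=4\delta_n^{1+\alpha}(\xi_n+o(1))$ as $n\to\infty$.
\item[{\rm (ii)}] If the nine points at time $t$ lie in $U$, then $W_n(t+1)=W_n(t)$ when $t\ne0$, and
\[
\|\Lambda^tW_n(t)\|\le L\big(\delta_n\min\{\|\Lambda^tu_n\|,\|\Lambda^tv_n\|\}\big)^{1+\beta}.
\]
\item[{\rm (iii)}] $W_n(1)=o(\delta_n^{1+\alpha})$ if $\chi_k>\sigma^-_{ij}(\beta)$, and $W_n(0)=o(\delta_n^{1+\alpha})$ if $\chi_k<\sigma^+_{ij}(\beta)$.
\end{description}
\label{lm-nine}
\end{lm}

{\bf Proof}. Let $V_n$ be the ball of radius $c\delta_n$ about $z_n:=\delta_n(u_n+v_n)$, where $c\le1/4$ is small. Suppose that $\delta_n\Lambda^t(su_n+s'v_n)\in V_{n'}$. Then
\begin{equation}
s\|\Lambda^tu_n\|,\ \ s'\|\Lambda^tv_n\|\ \in\ \frac{\delta_{n'}}{\delta_n}\,[1-c,1+c].
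\label{hit}
\end{equation}
So $s,s'\ne0$, and the quotient $\|\Lambda^tv_n\|/\|\Lambda^tu_n\|$ lies in $[1/4,4]$. Since $a_j>b_i$, this bounds $|t|$, and hence $|\log(\delta_{n'}/\delta_n)|$, by a constant. Along a sufficiently sparse subsequence, the balls are disjoint and (\ref{hit}) forces $n'=n$.

For $t\ne0$, the numbers $\|\Lambda^tu_n\|$, $\|\Lambda^tv_n\|$ and their quotient stay away from $1$. For small $c$ this excludes, in turn, $s=1$, $s'=1$ and $s=s'=2$. Hence $t=0$ and $s=s'=1$. Thus the nine orbits meet the union of the balls only at $z_n$.

By Lemma \ref{lm-bump}, the mapping
\[
F(x):=\Lambda x+\sum_n\delta_n^{1+\alpha}\varrho\Big(\frac{x-z_n}{c\delta_n}\Big)\Lambda\xi_n
\]
is $C^{1,\alpha}$. Equation (\ref{conj}) gives the first assertion of (ii). It also gives
\[
W_n(0)-W_n(1)=4\Lambda^{-1}\pi_k\big(\Phi(F(z_n))-\Phi(\Lambda z_n)\big),
\]
which proves (i). The inequality in (ii) holds because $\Lambda^tW_n(t)$ is a combination of three second differences of $\pi_k\Phi$, taken in either of the two directions.

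Let $\chi_k>\sigma^-_{ij}(\beta)$. If the nine points stay in $U$ from time $1$ to time $t$, then (ii) gives
\[
\|W_n(1)\|\le L\delta_n^{1+\beta}\|\Lambda_k^{-t}\|\,\|\Lambda_i^t\|^{1+\beta}.
\]
If $\chi_j<0$, let $t\to\infty$ to get $W_n(1)=0$ for large $n$. If $\chi_j>0$, take the largest $t$ for which $2\delta_n\|\Lambda_j^t\|$ does not exceed the radius of $U$. Then $t\to\infty$ with $n$ and $\delta_n\|\Lambda_j^t\|\asymp1$, so
\[
\delta_n^{-1-\alpha}\|W_n(1)\|\le L\|\Lambda_k^{-t}\|\,\|\Lambda_i^t\|^{1+\beta}\|\Lambda_j^t\|^{\alpha-\beta}\to0 .
\]
The estimate of $W_n(0)$ is obtained in the same way with negative times. \quad$\Box$

\begin{thm}
Let $0<\beta_*\le\alpha\le1$. In each of the following cases there is a $C^{1,\alpha}$ diffeomorphism $F$ with linear part $\Lambda$ and the stated property.
\begin{description}
\item[{\rm (a)}] If $\beta_*<\alpha$: $F$ has no $C^{1,\beta}$ linearization for any $\beta>\beta_*$.
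\item[{\rm (b)}] If $\beta_*<\alpha$ and {\rm (H$_{\beta_*}$)} fails for a triple with $J_{ij}(\beta_*)\ne\{\chi_k\}$: $F$ has no $C^{1,\beta_*}$ linearization.
\item[{\rm (c)}] If $\beta_*=\alpha$: $F$ has no $C^{1,\alpha}$ linearization.
\end{description}
\label{thm-sharp}
\end{thm}

{\bf Proof}. (a) Take a triple which realizes the minimum in (\ref{bstar}), and apply Lemma \ref{lm-nine} with arbitrary sequences. For every $\beta\in(\beta_*,\alpha]$ we have $\sigma^-_{ij}(\beta)<\chi_k<\sigma^+_{ij}(\beta)$. Then (iii) contradicts (i).

(b) Put $\beta:=\beta_*$. Both sequences $\Gamma^\pm_{ijk}$ tend to infinity by (\ref{growth}), so $\chi_k\in J_{ij}(\beta)$. This interval is not a single point. After reversing time if necessary, we may therefore assume $\chi_k>\sigma^-_{ij}(\beta)$. Put
\[
\epsilon_n:=\Gamma^+_{ijk}(n)^{-1/2},\qquad\delta_n:=\epsilon_n\min\{1,\|\Lambda_i^n\|\}.
\]
Choose unit vectors $u_n\in E_i$, $v_n\in E_j$ and a functional $\psi_n$ of norm one on $E_k$ which realize the smallest singular values:
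\[
\|\Lambda^{-n}u_n\|=\|\Lambda_i^n\|^{-1},\qquad
\|\Lambda^{-n}v_n\|=\|\Lambda_j^n\|^{-1},\qquad
\|\psi_n\circ\Lambda_k^n\|=\|\Lambda_k^{-n}\|^{-1}.
\]
Let $\xi_n\in E_k$ be a unit vector with $\psi_n(\xi_n)=1$. Take $F$ from Lemma \ref{lm-nine}, and suppose that it has a $C^{1,\beta}$ linearization. The nine points have norm at most $2\epsilon_n$ at the times $-n$ and $0$, and hence at all times between. For large $n$, (ii) gives
\[
|\psi_n(W_n(0))|=|\psi_n(W_n(-n))|
\le\frac{L\,\delta_n^{1+\beta}}{\|\Lambda_k^{-n}\|\,\|\Lambda_j^n\|^{1+\beta}}
=L\,\delta_n^{1+\alpha}\epsilon_n^{2-\alpha+\beta}.
\]
Since $W_n(1)=o(\delta_n^{1+\alpha})$ by (iii), this contradicts (i).

(c) Every $J_{ij}(\alpha)$ is contained in $J_{1m}(\alpha)=[(1+\alpha)\chi_1,(1+\alpha)\chi_m]$. So $\beta_*=\alpha$ implies that some $\chi_k$ is an endpoint of this interval. After reversing time if necessary, $\chi_k=(1+\alpha)\chi_m$, which forces $\chi_m<0$ and $k\ne m$.

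Choose $v\in E_m$ and a functional $\ell$ on $E_k$ with $\delta_n:=\|\Lambda^nv\|\asymp e^{\chi_mn}$ and $\|\ell\circ\Lambda_k^{-n}\|\asymp e^{-\chi_kn}$. Define $\ell_n$ and $\xi_n$ as in the proof of Theorem \ref{thm-nec}. For small $c$, the mapping
\[
F(x):=\Lambda x+\sum_{n\ge0}\delta_n^{1+\alpha}\varrho\Big(\frac{x-\Lambda^nv}{c\delta_n}\Big)\xi_n
\]
is $C^{1,\alpha}$ by Lemma \ref{lm-bump}. Suppose that $\Phi$ is a $C^{1,\alpha}$ linearization, and let $q_n:=\ell_n(\pi_k\Phi(\Lambda^nv))$. Since $\pi_k\Lambda^nv=0$, we have $|q_n|\le L\|\ell_n\|\delta_n^{1+\alpha}\le L$. On the other hand, (\ref{phin}) gives $q_n-q_{n+1}\ge\frac12\|\ell_{n+1}\|\delta_n^{1+\alpha}\asymp1$ for all large $n$, a contradiction. \quad$\Box$

\begin{re}
{\rm
If $\beta_*>\alpha$, then, up to reversal of time, $\Lambda$ is a contraction with $\chi_1>(1+\alpha)\chi_m$. Under this inequality every $C^{1,\alpha}$ diffeomorphism is known to be $C^{1,\alpha}$ linearizable (\cite[Corollary 1.3.3]{Chap}; see also \cite{New}). Together with Theorems \ref{thm-nec}--\ref{thm-sharp}, this gives the following picture for the class of $C^{1,\alpha}$ diffeomorphisms with linear part $\Lambda$.
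\begin{center}
\begin{tabular}{l|l}
Case & Exponents $\beta\in(0,\alpha]$ valid for the whole class\\
\hline
$\beta_*\le0$ & none, and $C^1$ linearization fails too\\
$0<\beta_*<\alpha$ & all $\beta<\beta_*$ and no $\beta>\beta_*$\\
$\beta_*=\alpha$ & exactly those with $\beta<\alpha$\\
$\beta_*>\alpha$ & all
\end{tabular}
\end{center}
In the second row, the endpoint $\beta_*$ is valid under (H$_{\beta_*}$) and invalid in the situation of Theorem \ref{thm-sharp}(b). We have not decided the endpoint when (H$_{\beta_*}$) fails, but only for triples with $J_{ij}(\beta_*)=\{\chi_k\}$. Such a triple needs three distinct exponents of the same sign and a nontrivial Jordan block. So the classification is complete for all $\Lambda$ diagonalizable over $\mathbb{C}$, and for all $\Lambda$ when $d\le3$.
}
\label{re-sum}
\end{re}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
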